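\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\cC}{{\cal C}}
\newcommand{\DF}{{\sf DF}}
\newcommand{\NC}{{\sf NC}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathbf{I}}
\DeclareMathOperator{\tr}{tr}

\title{Euclidean Information Theory of Networks\\ Beyond Routing and Decode-and-Forward}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Suh and Zheng found the linear information coupling capacity region of layered networks with two users per layer, assuming that relays decode and that messages are never mixed. They asked whether these restrictions cost anything. We show that both do, and we bound the loss by constants independent of the number of layers. In their deterministic model, network coding can increase a rate tuple by a factor approaching $3/2$. Yet it leaves the feasible traffic totals at the sources and destinations, and hence the sum capacity, exactly unchanged. With arbitrary relay operations, the sum capacity is at most $\frac{9}{4(1-\rho)}$ times their formula. Here $\rho$ is the largest maximal correlation between the two background outputs of a hop, whose joint distribution is assumed positive. The factor $\frac{2}{1-\rho}$ can be approached for every $\rho$. It is the exact worst case for networks without coherent combining gain, and for all networks when $\rho\ge2-\sqrt2$.
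\end{abstract}

\section{Introduction}

In a linear information coupling (LIC) problem, each node has a fixed background distribution and communicates by perturbing it slightly. Divergences then become quadratic forms, and channels become linear maps~\cite{BZ,HZ}. Huang, Suh and Zheng~\cite{HSZ} used this geometry to replace each hop of a two-user layered network by nine bit-pipes for private and common messages. Their main result~\cite[Theorem~1]{HSZ} gives the capacity region through harmonic means along paths. Their sum capacity formula and their eight communication modes for identical layers rest on the same model.

These results are optimal among schemes in which relays decode and messages are routed. They give no upper bound for other schemes, and \cite[Section~VII-B]{HSZ} asks whether network coding or non-separation schemes do better.

The closest converse results concern the energy per bit of Gaussian networks. Constant-factor approximations are known for the relay channel~\cite{EMZ} and the symmetric diamond network~\cite{PE}. In the latter, the gap between decode-and-forward and the cut-set bound can approach two. Jain, Kulkarni and Verd\'u~\cite{JKV} compare decode-and-forward with a linear programming bound in noncoherent networks, which have no beamforming gain. Under per-node power constraints, \cite{ADT} approximates single-source capacity within a factor depending on the maximum degree, while the fraction guaranteed by a single route decays with the depth~\cite{ESF}. The setting of~\cite{HSZ} differs in having nine messages, coherent combining, and discrete channels with dependent outputs.

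We make two contributions. The first removes the routing restriction from the deterministic model. We show that for every network code there is a routing scheme of no greater cost that takes the same total from each virtual source and delivers the same total to each virtual destination. The sum capacity formulas of~\cite{HSZ} therefore hold for all network codes. The nine-dimensional region can grow, but by a factor of at most two.

The second removes the decoding restriction as well. We prove the same comparison for arbitrary relays, with the cost multiplied by at most $9/(4(1-\rho))$. This is within a factor $9/8$ of the best possible constant for every $\rho$, and we find the best constant in two regimes. A new difficulty is that a pair of outputs may carry information invisible in either one, as in $(X\oplus Z,Z)$. We show that relays with bounded cost per nat cannot exploit such information.

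Section~\ref{sec:model} defines the model. Section~\ref{sec:nc} treats network coding and Section~\ref{sec:relay} treats arbitrary relays. Sections~\ref{sec:disc} and~\ref{sec:conc} discuss what remains open and conclude.

\section{Linear Information Coupling in Layered Networks}
\label{sec:model}

\subsection{Channel Parameters}

There are $L$ hops and two users in each of the layers $0,\dots,L$. A hop is a memoryless channel $W(y_1,y_2|x_1,x_2)$ on finite alphabets. Its independent background inputs have positive distributions $P_{X_1},P_{X_2}$ on at least two letters each. We usually suppress the hop index, and we use natural logarithms.

A \emph{perturbation} of transmitter $i$ is a vector $v_i\perp\sqrt{P_{X_i}}$. It changes the input distribution to $P_{X_i}(x)+\sqrt{P_{X_i}(x)}\,v_i(x)$ and costs $\frac12\|v_i\|^2$. Let $B_{ij}=[\sqrt{P_{Y_j}}^{-1}]W_{Y_j|X_i}[\sqrt{P_{X_i}}]$ be the divergence transition matrix, restricted to perturbations. For $i,j\in\{1,2\}$ put
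\[
G_{ij}=B_{ij}^TB_{ij},\qquad G_{0j}=[B_{1j}\;B_{2j}]^T[B_{1j}\;B_{2j}].
\]
The index $0$ stands for ``both users''. The parameters of~\cite{HSZ} are, for $i\in\{0,1,2\}$,
\[
\sigma_{ij}^2=\max_{\|v\|=1}v^TG_{ij}v\quad(j=1,2),\qquad
\sigma_{i0}^2=\max_{\|v\|=1}\min_{j=1,2}v^TG_{ij}v .
\]
Thus $c_{ij}=1/\sigma_{ij}^2$ is the cost of one nat on pipe $(i,j)$.

In the converse proofs we may assume that all costs are finite. Indeed, adding $\eta\Id$ to every $G_{ij}$ adds $\eta$ to every $\sigma_{ij}^2$ and only weakens the information bounds below. The conclusions pass to the limit $\eta\downarrow0$ by compactness.

We will use the dual formula
\begin{equation}\label{eq:dual}
c_{i0}=\max_{\lambda\in\Lambda_i}(\lambda_1+\lambda_2),\qquad
\Lambda_i=\{\lambda\in\mathbb R_+^2:\lambda_1G_{i1}+\lambda_2G_{i2}\preceq\Id\}.
\end{equation}
The inequality ``$\ge$'' is immediate. For ``$\le$'', recall Yuan's lemma~\cite{Yuan}: if $M_1,M_2$ are symmetric and $\max_j v^TM_jv\ge0$ for all $v$, then some convex combination of $M_1,M_2$ is positive semidefinite. Apply it to $M_j=\sigma_{i0}^2\Id-G_{ij}$. Since $\lambda_j\le c_{ij}$ on $\Lambda_i$, the definitions and~\eqref{eq:dual} give
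\begin{equation}\label{eq:c}
c_{0j}\le c_{ij},\qquad \max\{c_{i1},c_{i2}\}\le c_{i0}\le c_{i1}+c_{i2}\qquad(i,j\in\{0,1,2\}).
\end{equation}

\subsection{Three Capacity Regions}

The nine messages $U_{ij}$ are independent and uniform. Message $U_{ij}$ is known to source $i$ and wanted by destination $j$. Write $U$ for the whole collection, and
\[
R_{i\cdot}=\sum_jR_{ij},\qquad R_{\cdot j}=\sum_iR_{ij},\qquad R_{\sf sum}=\sum_{i,j}R_{ij}.
\]
We call the six numbers $R_{i\cdot},R_{\cdot j}$ the \emph{marginals} of $R$.

\emph{Routing.} Let $d_{ij}$ be the least value of $\sum_\ell c^{(\ell)}_{i_{\ell-1}i_\ell}$ over paths with $i_0=i$ and $i_L=j$. The region of \cite[Theorem~1]{HSZ} and its sum capacity are
\[
\cC_\DF=\Big\{R\ge0:\sum_{i,j}d_{ij}R_{ij}\le L\Big\},\qquad C^\DF_{\sf sum}=\frac{L}{\min_{i,j}d_{ij}} .
\]

\emph{Arbitrary relays.} In an \emph{$\epsilon$-local code}, each node maps its messages, or its whole received block, to a sequence of perturbations of norm at most $\epsilon$. The maps and the block length are arbitrary. Given the perturbations, the input symbols are drawn independently, and the nodes do not observe these draws. A tuple $R$ is \emph{achievable} if, for each $\epsilon>0$, there are $\epsilon$-local codes indexed by $E\to\infty$ with vanishing error probability, expected total cost at most $LE$, and message alphabets satisfying $|E^{-1}\ln|{\cal U}_{ij}|-R_{ij}|\le\epsilon$. This is a capacity per unit cost~\cite{Verdu}, normalized as in~\cite{HSZ}. Denote the region by $\cC$ and its sum capacity by $C_{\sf sum}$.

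\emph{Network coding in the deterministic model.} Pipe $(i,j)$ carries a symbol $M_{ij}$ from an alphabet of size $e^{Er_{ij}}$, at cost $Ec_{ij}r_{ij}$. For $i=1,2$, this symbol is any function of what user $i$ knows. The symbol $M_{0j}$ must be computable by each of the two users. User $j$ of the next layer receives all $M_{ij}$ and all $M_{i0}$. The same definition of achievability gives $\cC_\NC$ and $C_{\sf sum}^\NC$.

Using a channel code for each pipe, in separate time slots, gives $\cC_\DF\subseteq\cC_\NC\subseteq\cC$.

\section{Network Coding in the Deterministic Model}
\label{sec:nc}

\begin{theorem}\label{thm:nc}
Every $R\in\cC_\NC$ has the same marginals as some $R'\in\cC_\DF$. In particular $C^\NC_{\sf sum}=C^\DF_{\sf sum}$, and the two regions agree on tuples supported on one row or one column. Moreover, $\cC_\NC\subseteq2\,\cC_\DF$.
\end{theorem}

The proof assigns a value to the knowledge held by a layer and shows that a hop raises this value by no more than its cost.

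\subsection{Profiles and Prices}

A \emph{profile} is a triple $h=(h_1,h_2,h_{12})$ with $\max\{h_1,h_2\}\le h_{12}\le h_1+h_2$. We also index it by subsets of $\{1,2\}$, with $h_\emptyset=0$. The numbers
\[
a=h_{12}-h_2,\qquad b=h_{12}-h_1,\qquad m=h_1+h_2-h_{12}
\]
are nonnegative. We picture them as amounts of divisible material of classes $1$, $2$ and $0$, held by user 1 only, user 2 only, and both.

A \emph{price vector} is a triple $f=(f_1,f_2,f_0)$ with $\max\{f_1,f_2\}\le f_0\le f_1+f_2$. Define
\[
\Phi_f(h)=f_1a+f_2b+f_0m=(f_0-f_2)h_1+(f_0-f_1)h_2+(f_1+f_2-f_0)h_{12}.
\]
This is linear and nondecreasing in each coordinate of $h$.

Across a hop we update prices by $f'_j=\min_i(f_i+c_{ij})$. The result is again a price vector. Indeed, \eqref{eq:c} gives $f_0'\ge f_j'$. Suppose that $i$ and $k$ attain the minima for $j=1$ and $j=2$. If $i=k$, then $f'_0\le f_i+c_{i1}+c_{i2}\le f_1'+f_2'$. Otherwise $f_0'\le f_0+c_{00}\le f_i+f_k+c_{i1}+c_{k2}=f_1'+f_2'$. After $L$ hops,
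\[
f_j^{(L)}=\min_i\,(f_i^{(0)}+d_{ij}).
\]

\begin{lemma}\label{lem:transport}
Let ${\cal A}$ be $\cC_\NC$ or $\cC$. Suppose that for every $R\in{\cal A}$ and every price vector $f^{(0)}$,
\begin{equation}\label{eq:goal}
\sum_jf_j^{(L)}R_{\cdot j}-\sum_if_i^{(0)}R_{i\cdot}\le\Gamma L.
\end{equation}
Then every $R\in{\cal A}$ has the same marginals as some $R'\in\Gamma\cC_\DF$, and ${\cal A}\subseteq2\Gamma\cC_\DF$.
\end{lemma}
\begin{IEEEproof}
By linear programming duality, the least $\sum d_{ij}R'_{ij}$ with the marginals of $R$ equals the largest $\sum p_jR_{\cdot j}-\sum q_iR_{i\cdot}$ subject to $p_j-q_i\le d_{ij}$. We may take $q_i=\max_j(p_j-d_{ij})$. Then $q_0\ge q_1,q_2$, since $d_{0j}\le d_{ij}$. Adding a large constant to all $p_j$ and $q_i$ preserves the objective and makes $q$ a price vector. With $f^{(0)}=q$ we have $f^{(L)}\ge p$, so \eqref{eq:goal} proves the first claim.

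Now discard the messages $U_{i2}$ by fixing their values. Markov's inequality provides values for which the error still vanishes and the cost grows by an arbitrarily small factor. Merging $U_{i0}$ into $U_{i1}$ gives an achievable tuple supported on one column. Such a tuple is determined by its marginals, so $\sum_id_{i1}(R_{i1}+R_{i0})\le\Gamma L$. The same holds for destination 2. Add the two bounds and use $d_{i0}\le d_{i1}+d_{i2}$. This last inequality holds because $(d_{i1},d_{i2},d_{i0})$ is a price vector $f^{(L)}$. For $i=0$ take $f^{(0)}=0$. For $i\ne0$ take $f_i^{(0)}=0$ and the other two entries equal and large.
\end{IEEEproof}

The next lemma uses only the pipes with $j\in\{1,2\}$. For nonempty $T\subseteq\{1,2\}$ write $r_{iT}=\sum_{j\in T}r_{ij}$. The augmentation argument is in the spirit of the two-terminal result in~\cite{RW}.

\begin{lemma}\label{lem:flow}
For a profile $h$ and rates $r_{ij}\ge0$, put
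\[
\psi_T=\min\big\{m+\min\{a,r_{1T}\}+\min\{b,r_{2T}\},\;r_{0T}+r_{1T}+r_{2T}\big\}.
\]
Every profile $h'\le\psi$ satisfies $\Phi_{f'}(h')\le\Phi_f(h)+\sum_{i=0}^2\sum_{j=1}^2c_{ij}r_{ij}$.
\end{lemma}
\begin{IEEEproof}
Suppose that the material of $h$ is handed to the two receivers, with copying and discarding allowed, so that their profile is at least $h'$. Let $x_{kj}$ be the amount of class $k$ that ends in class $j$. Since $f'_j\le f_k+c_{kj}$ and $f\ge0$,
\begin{equation}\label{eq:account}
\Phi_{f'}(h')\le\Phi_f(h)+\sum_{k,j}c_{kj}x_{kj}.
\end{equation}

Consider the flow network with supplies $a,b,m$, in which class $k\ne0$ may enter the pipes $(k,j)$ and class $0$ may enter every pipe. By the max-flow min-cut theorem, the maximum flow to the receivers in $T$ is $\psi_T$. Take a maximum flow to both receivers. For each $j$ separately, augment the part ending at $j$ to a flow of value $\psi_j$. Augmentation never decreases the amount drawn from a supply.

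Within each class, give the receivers these amounts with the least possible overlap. Their profile is then at least $\psi$. By~\eqref{eq:c}, the last sum in~\eqref{eq:account} is at most $\sum c_{ij}r_{ij}$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:nc}}

Divide all entropies by $E$. Let $A$ and $B$ be what the two users know before a hop, and let $h=(H(A),H(B),H(A,B))$. Let $h'$ be the corresponding profile after the hop. We claim that
\begin{equation}\label{eq:step}
\Phi_{f'}(h')\le\Phi_f(h)+\sum_{i,j=0}^2c_{ij}r_{ij}.
\end{equation}

Put $Z=(M_{00},M_{10},M_{20})$, and let $\bar h,\bar h'$ be the profiles of conditional entropies given $Z$. Then $\Phi_{f'}(h')=f_0'H(Z)+\Phi_{f'}(\bar h')$. The number $\bar h'_T$ is at most each of
\begin{gather*}
H(A,B|Z),\qquad H(B|Z)+r_{1T},\qquad H(A|Z)+r_{2T},\\
I(A;B|Z)+r_{1T}+r_{2T},\qquad r_{0T}+r_{1T}+r_{2T}.
\end{gather*}
The fourth bound holds because the $M_{0j}$ are functions of $A$ and also of $B$. The minimum of these five is $\psi_T$ for the profile $\bar h$. Hence Lemma~\ref{lem:flow} gives
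\begin{equation}\label{eq:part1}
\Phi_{f'}(\bar h')\le\Phi_f(\bar h)+\sum_i\sum_{j\ne0}c_{ij}r_{ij}.
\end{equation}

Next, $h-\bar h=(I(A;Z),I(B;Z),H(Z))$ dominates the profile $(H(M_{00},M_{10}),H(M_{00},M_{20}),H(Z))$. The class amounts $a_0,b_0,m_0$ of the latter satisfy $a_0\le r_{10}$, $b_0\le r_{20}$ and $a_0+b_0+m_0=H(Z)\le\sum_ir_{i0}$. Using $f_0'\le f_i+c_{i0}$ and~\eqref{eq:c}, we get
\begin{align*}
f_0'H(Z)&\le\Phi_f(h-\bar h)+c_{00}H(Z)+(c_{10}-c_{00})a_0+(c_{20}-c_{00})b_0\\
&\le\Phi_f(h-\bar h)+\sum_ic_{i0}r_{i0}.
\end{align*}
Adding~\eqref{eq:part1} proves~\eqref{eq:step}.

Sum~\eqref{eq:step} over the hops. Up to vanishing terms, the initial value of $\Phi$ is $\sum f_i^{(0)}R_{i\cdot}$. By Fano's inequality, the final value is at least $\sum f_j^{(L)}R_{\cdot j}$. This is~\eqref{eq:goal} with $\Gamma=1$, and Lemma~\ref{lem:transport} completes the proof. \hfill$\blacksquare$

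\medskip
The two regions themselves can differ. In all examples, binary inputs are uniform on $\{\pm1\}$, so a perturbation with mean $\mu$ costs $\mu^2/2$. A \emph{link of gain $\eta$} is an independent binary symmetric channel with $\Ex[Y|X]=\sqrt\eta X$. It has $\sigma^2=\eta$.

\begin{example}\label{ex:grail}
We adapt the ``grail'' code of~\cite{WS}. Let $L=2$. In hop 1, receiver 1 sees $X_1$ noiselessly, and both receivers see $X_2$ through links of gain $\eta$. Hop 2 is the same with the indices 1 and 2 exchanged. Then $d_{02}=1+1/\eta$ and $d_{21}=2/\eta$. Routing one nat each of $u=U_{02}$ and $w=U_{21}$ therefore costs $1+3/\eta$.

Instead, in hop 1 send $u$ on pipe $(1,1)$ and $u\oplus w$ on pipe $(2,0)$. Relay 1 recovers $w$. In hop 2 send $w$ on pipe $(1,0)$ and $u\oplus w$ on pipe $(2,2)$. Both destinations decode, at total cost $2+2/\eta$. The gain tends to $3/2$ as $\eta\to0$. $\square$
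\end{example}

\section{Multi-hop Layered Networks with Arbitrary Relays}
\label{sec:relay}

Let $Q(y_1,y_2)$ be the joint output distribution of a hop under the background inputs. In this section we assume that $Q$ is positive in every hop. Let $\rho<1$ be the largest maximal correlation of $Q$ over the hops, and put
\[
\kappa=\frac1{1-\rho}.
\]
Thus $\kappa=1$ when the two background outputs of every hop are independent. We say that a network has \emph{no coherent combining gain} if $\sigma_{0j}^2=\max\{\sigma_{1j}^2,\sigma_{2j}^2\}$ for $j=1,2$ in every hop.

\begin{theorem}\label{thm:main}
Parts (a)--(c) hold for every $L$.
\begin{itemize}
\item[(a)] Let $\Gamma=9\kappa/4$. Every $R\in\cC$ has the same marginals as some $R'\in\Gamma\cC_\DF$. Hence
\[
C^\DF_{\sf sum}\le C_{\sf sum}\le\Gamma\,C^\DF_{\sf sum},
\]
and every $R\in\cC$ supported on one row or one column lies in $\Gamma\cC_\DF$. Moreover, $\cC\subseteq2\Gamma\cC_\DF$.
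\item[(b)] If there is no coherent combining gain, then (a) holds with $\Gamma=2\kappa$.
\item[(c)] If $\rho\ge2-\sqrt2$, then $C_{\sf sum}\le2\kappa\,C^\DF_{\sf sum}$.
\item[(d)] For every $\rho\in[0,1)$, there are two-hop networks with this $\rho$ and no coherent combining gain for which $C_{\sf sum}/C^\DF_{\sf sum}$ is arbitrarily close to $2\kappa$.
\end{itemize}
\end{theorem}

We first derive cut bounds and then price them as in Section~\ref{sec:nc}. Constants in $O(\cdot)$ may depend on the network, the rates and the prices, but not on the code.

\subsection{Cut Bounds}

When both receivers of a hop lie beyond a cut, we measure the information in what they transmit next, instead of in what they receive. The next lemma makes this useful. It is related to the fact that limited communication reveals little about a small change in correlation~\cite{HLPS}.

\begin{lemma}\label{lem:hidden}
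Fix a hop and two $\epsilon$-local sequences $v^n,\bar v^n$ of perturbation pairs, and put $\Delta_t=v_t-\bar v_t$. Let finite-valued $Z_1,Z_2$ be generated from $Y_1^n,Y_2^n$ by separate kernels. There is a distribution $\Pi$, depending on $\bar v^n$ and the kernels but not on $v^n$, such that for every distribution $\pi$,
\[
D(P_{Z_1Z_2|v^n}\|\Pi)\le\frac\kappa2\sum_t\Delta_t^T(G_{01}+G_{02})\Delta_t
+O(\sqrt\epsilon)\Big(\sum_t\|\Delta_t\|^2+\Ex\,D(P_{Z_1|Y_1^n}\|\pi)\Big).
\]
The expectation is taken under $v^n$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:hidden}.
\end{IEEEproof}

Fix $R\in\cC$ and an $\epsilon$-local code for it with $E\ge1/\epsilon$ and error probability at most $\epsilon$. For each hop, let $V_t=(V_{1t},V_{2t})$ be the perturbations, and put
\[
K=\frac1{2E}\sum_t\Ex[V_tV_t^T],\qquad\text{so that}\quad\sum_\ell\tr K^{(\ell)}\le L.
\]
The canonical correlation decomposition gives
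\begin{equation}\label{eq:cca}
K=F\begin{bmatrix}\Id&\Sigma\\ \Sigma&\Id\end{bmatrix}F^T,\qquad F=F_1\oplus F_2,
\end{equation}
where $\Sigma$ is diagonal with entries in $[0,1]$. We pad $F_1$ or $F_2$ with zero columns, and $\Sigma$ with zeros, if needed. The matrix $K_i=F_i(\Id-\Sigma^2)F_i^T$ is the error matrix for the best linear prediction of $V_{it}$ from the other perturbation. For $j=1,2$ define
\[
n_j(\emptyset)=\tr(G_{0j}K),\quad n_j(\{2\})=\tr(G_{1j}K_1),\quad n_j(\{1\})=\tr(G_{2j}K_2),
\]
and let $n_T=\sum_{j\in T}n_j$. Let $h^{(0)}=(R_{1\cdot}+R_{0\cdot},\,R_{2\cdot}+R_{0\cdot},\,R_{\sf sum})$.

\begin{lemma}\label{lem:cut}
Let $T_0,T_1,\dots$ be subsets of $\{1,2\}$ of size at most one, and put $w_\ell=h^{(0)}_{T_0}+\sum_{k=1}^\ell n^{(k)}_{T_k}(T_{k-1})$. Then
\begin{align}
R_{\cdot j}+R_{\cdot0}&\le w_L+O(\sqrt\epsilon)&&\text{if }T_L=\{j\},\label{eq:cut1}\\
R_{\sf sum}&\le w_{\ell-1}+\kappa\,n^{(\ell)}_{12}(T_{\ell-1})+O(\sqrt\epsilon)&&\text{for }1\le\ell\le L.\label{eq:cut2}
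\end{align}
\end{lemma}
\begin{IEEEproof}
Let $\Omega_k$ consist of the messages known to the source in $T_0$ and the blocks received by the users in $T_1,\dots,T_k$. In hop $k$ put $\bar V_t=0$ if $T_{k-1}=\emptyset$, and $\bar V_t=\Ex[V_t|V_{it}]$ if $T_{k-1}=\{i\}$. Then $\bar V_t$ is $\epsilon$-local and is a function of $\Omega_{k-1}$. Let $\Delta_t=V_t-\bar V_t$. Conditional expectation has a smaller error matrix than any linear predictor, so
\begin{equation}\label{eq:pred}
\frac1{2E}\sum_t\Ex[\Delta_t^TG_{0j}\Delta_t]\le n_j(T_{k-1}),\qquad\sum_t\Ex\|\Delta_t\|^2\le2LE.
\end{equation}

Given the perturbations, the outputs of hop $k$ are independent of $(U,\Omega_{k-1})$. Use the output distribution under $\bar V^n$ as a reference measure. The local expansion of divergence bounds the contribution of time $t$ by $\frac12\Delta_t^TG_{0j}\Delta_t+O(\epsilon)\|\Delta_t\|^2$. Thus
\[
I(U;Y_j^n|\Omega_{k-1})\le E\,(n_j(T_{k-1})+O(\epsilon)).
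\]
The chain rule gives $I(U;\Omega_k)\le E(w_k+O(\epsilon))$, and Fano's inequality gives~\eqref{eq:cut1}.

For~\eqref{eq:cut2} with $\ell<L$, let $Z_j$ be the input block of transmitter $j$ in hop $\ell+1$. Let $\pi$ be the background distribution of $Z_1$. Bounding divergence by $\chi^2$ gives $\Ex D(P_{Z_1|Y_1^n}\|\pi)\le2LE$. For $\ell=L$, let $Z_j$ be the estimates made by destination $j$, and let $\pi$ be uniform. The same divergence is then $O(E)$.

In both cases $U\to(Z_1,Z_2)\to\hat U$ is a Markov chain. Hence
\[
E(R_{\sf sum}-O(\epsilon))\le I(U;\Omega_{\ell-1})+I(U;Z_1,Z_2|\Omega_{\ell-1}).
\]
Bound the last term by Lemma~\ref{lem:hidden} with reference sequence $\bar V^n$, and apply~\eqref{eq:pred}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}(a)--(c)}

Minimizing over cuts hop by hop leads to the recursion
\begin{equation}\label{eq:rec}
h'_T=\min\{h_{12},\;h_2+r_{1T},\;h_1+r_{2T},\;r_{0T}+r_{1T}+r_{2T}\}.
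\end{equation}
It lacks the bound $m+r_{1T}+r_{2T}$, so Lemma~\ref{lem:flow} does not apply directly. The geometry of the sets $\Lambda_i$ makes up for this.

\begin{lemma}\label{lem:rec}
If $h$ is a profile and $r_{ij}\ge0$, then~\eqref{eq:rec} defines a profile. There is $\gamma\in\Lambda_1\cap\Lambda_2$ such that
\begin{equation}\label{eq:recbound}
\Phi_{f'}(h')-\Phi_f(h)\le\sum_{i,j=1}^2c_{ij}r_{ij}+\max\Big\{\sum_{j=1}^2c_{0j}r_{0j},\;\sum_{j=1}^2\gamma_jr_{0j}\Big\}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:rec}.
\end{IEEEproof}

Suppose in particular that $r_{ij}=\kappa\tr(G_{ij}\tilde K_i)$ for positive semidefinite $\tilde K_0,\tilde K_1,\tilde K_2$. We have $c_{ij}G_{ij}\preceq\Id$. Also $\gamma_1G_{01}+\gamma_2G_{02}\preceq2\Id$, because this matrix is positive semidefinite and its two diagonal blocks are at most $\Id$. So~\eqref{eq:recbound} yields
\begin{equation}\label{eq:trace}
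\Phi_{f'}(h')-\Phi_f(h)\le2\kappa\sum_{i=0}^2\tr\tilde K_i.
\end{equation}

\emph{Part (a).} Suppose that the rates in every hop satisfy
\begin{equation}\label{eq:dom}
r_{1j}=\kappa n_j(\{2\}),\qquad r_{2j}=\kappa n_j(\{1\}),\qquad r_{0j}+r_{1j}+r_{2j}\ge\kappa n_j(\emptyset).
\end{equation}
Run~\eqref{eq:rec} from $h^{(0)}$. Then $h_T^{(L)}$ is a minimum over sequences $T_0,\dots,T_L=T$. If a sequence contains $\{1,2\}$, its value is at least $R_{\sf sum}-O(\sqrt\epsilon)$. This follows from~\eqref{eq:cut2} at the first occurrence, or from $h_{12}^{(0)}=R_{\sf sum}$. For the other sequences use~\eqref{eq:cut1} and $\kappa\ge1$. Therefore
\[
\Phi_{f^{(L)}}(h^{(L)})\ge\sum_jf_j^{(L)}R_{\cdot j}-O(\sqrt\epsilon).
\]
It now suffices to arrange~\eqref{eq:dom} so that each hop raises $\Phi$ by at most $\Gamma\tr K$. Summing over the hops and letting $\epsilon\to0$ then gives~\eqref{eq:goal}, and Lemma~\ref{lem:transport} applies.

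For diagonal $M\succeq0$ write $K_0(M)=F\left[\begin{smallmatrix}M&M\\M&M\end{smallmatrix}\right]F^T$. Take $\tilde K_1=K_1$, $\tilde K_2=K_2$ and $\tilde K_0=K_0(\frac12(\Sigma+\Sigma^2))$. By~\eqref{eq:cca},
\[
(K_1\oplus K_2)+\tilde K_0-K=F\begin{bmatrix}N&-N\\-N&N\end{bmatrix}F^T,\qquad N=\tfrac12(\Sigma-\Sigma^2).
\]
Since $0\preceq N\preceq\frac18\Id$, this matrix is positive semidefinite with trace at most $\frac18\tr K$. So~\eqref{eq:dom} holds, and~\eqref{eq:trace} is at most $\frac94\kappa\tr K$.

\emph{Part (b).} Take the least $r_{0j}\ge0$ allowed by~\eqref{eq:dom}. Here $\gamma_j\le\min\{c_{1j},c_{2j}\}=c_{0j}$. By~\eqref{eq:recbound}, it suffices to show $\sum_ic_{ij}r_{ij}\le\kappa\tr K$ for each $j$. If $r_{0j}=0$, this follows from $\tr K_1+\tr K_2\le\tr K$. Otherwise suppose, by symmetry, that $c_{0j}=c_{1j}$. Since $K-(0\oplus K_2)\succeq0$,
\[
\frac1\kappa\sum_ic_{ij}r_{ij}=c_{0j}\tr\big(G_{0j}(K-(0\oplus K_2))\big)+c_{2j}\tr(G_{2j}K_2)\le\tr K.
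\]

\emph{Part (c).} We use the fact that $\kappa$ multiplies only one term in~\eqref{eq:cut2}. Let $g_S^{(\ell)}$ be the least $w_\ell$ over sequences in Lemma~\ref{lem:cut} with $T_\ell=S$. Thus $g_\emptyset=0$ and $g_j'=\min_{|S|\le1}(g_S+n_j(S))$. For some $R^*\ge0$ with $R^*=R_{\sf sum}-O(\sqrt\epsilon)$, every hop satisfies
\begin{equation}\label{eq:pooled}
R^*\le g_S+\kappa n_{12}(S)\qquad(|S|\le1).
\end{equation}

This time run~\eqref{eq:rec} from $(R^*,R^*,R^*)$. We choose the $\tilde K_i$ with total trace exactly $\tr K$, so as to preserve
\begin{equation}\label{eq:inv}
h_{12}=R^*,\qquad h_j\ge\min\{R^*,2g_j\}\quad(j=1,2).
\end{equation}
The assumption on $\rho$ means that $\kappa\ge1+\sqrt2>2$.

If $2g_2\ge R^*$, take $(\tilde K_1,\tilde K_2,\tilde K_0)=(0,K_2,K-(0\oplus K_2))$. The four terms of~\eqref{eq:rec} are then $R^*$, $R^*$, $h_1+\kappa n_T(\{1\})$ and $\kappa n_T(\emptyset)$. By~\eqref{eq:pooled} we get $h_{12}'=R^*$, and $\kappa\ge2$ gives the rest of~\eqref{eq:inv}. The case $2g_1\ge R^*$ is symmetric.

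If $g_1,g_2<R^*/2$, take $(\tilde K_1,\tilde K_2,\tilde K_0)=(K_1,K_2,K_0(\Sigma^2))$. The first three terms of~\eqref{eq:rec} are handled as before. For $T=\{1,2\}$, \eqref{eq:pooled} gives $r_{1T},r_{2T}\ge R^*/2$, so the fourth term is at least $R^*$. For $T=\{j\}$, note that $1-s^2\ge1-s$ and $1+s^2\ge2(\sqrt2-1)(1+s)$ on $[0,1]$. Hence
\[
(K_1\oplus K_2)+K_0(\Sigma^2)=F\begin{bmatrix}\Id&\Sigma^2\\ \Sigma^2&\Id\end{bmatrix}F^T\succeq2(\sqrt2-1)K.
\]
The fourth term is thus at least $2(\sqrt2-1)\kappa\,n_j(\emptyset)\ge2n_j(\emptyset)$. This proves~\eqref{eq:inv}.

Finally, sum~\eqref{eq:trace} with $f^{(0)}=0$ to get $R^*\min_{i,j}d_{ij}\le\Phi_{f^{(L)}}(h^{(L)})\le2\kappa L$. Let $\epsilon\to0$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:main}(d)}

The following is a quantized form of Schein's bursty relaying~\cite{Schein}, with correlated noise.

\begin{example}\label{ex:sharp}
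For small $\eta$, let hop 1 have outputs in $\{\pm1\}$ and
\[
W(y_1,y_2|x_1,x_2)=\tfrac14\big(1+\sqrt\eta\,x_1(y_1+y_2)-\rho\,y_1y_2\big).
\]
In hop 2, let $Y_1=(X_1,X_2)$ and let $Y_2$ be constant. The maximal correlation is $\rho$, there is no coherent combining gain, and $\min d_{ij}=1+1/\eta$.

Fix $s>0$. The source sends one sign by repeating the mean $\pm\epsilon$ for $k=\lfloor s/(\eta\epsilon^2)\rfloor$ channel uses, at cost at most $s/(2\eta)$. Each relay sums its $k$ outputs and divides by $\sqrt k$. As $\epsilon\to0$, the two sums become jointly Gaussian with mean $\pm\sqrt s\,(1,1)$, unit variances and correlation $-\rho$. This pair carries $\kappa s(1+o(1))$ nats about the sign as $s\to0$.

Each relay quantizes its sum to $q$ levels and forwards the result over hop 2, at cost $\ln q+o(1)$ per sign. The source and destination use an outer code over the signs. Choose $s$ small, then a fine quantizer, and then $\eta$ small. The cost per nat is $(1+o(1))/(2\kappa\eta)$, so the gain tends to $2\kappa$. $\square$
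\end{example}

In particular, no constant independent of $\rho$ can appear in Theorem~\ref{thm:main}.

\subsection{Multi-hop Networks with Identical Layers}

For identical hops, \cite[Theorem~2]{HSZ} shows that $C^\DF_{\sf sum}$ tends, as $L\to\infty$, to the largest harmonic mean $C_\infty$ of the $\sigma_{ij}^2$ over the eight simple cycles on $\{0,1,2\}$. Our constants do not depend on $L$, so we obtain the following.

\begin{corollary}
For identical hops, $C^\NC_{\sf sum}\to C_\infty$, and every limit point of $C_{\sf sum}$ lies in $[C_\infty,\frac94\kappa C_\infty]$.
\end{corollary}

The eight modes are not optimal for arbitrary relays, even when $\rho$ is close to zero.

\begin{example}\label{ex:line}
In each hop, receiver 1 sees $X_2$ noiselessly and sees $X_1$ through a link of gain $2\eta$. Receiver 2 sees only $X_1$, through a link of gain $\eta$. Then $\rho=\sqrt2\,\eta$. We have $\sigma_{11}^2=2\eta$, $\sigma_{22}^2=\sigma_{20}^2=0$, and $\sigma_{ij}^2\le\eta$ for $j\ne1$. Checking the eight cycles gives $C_\infty=2\eta$.

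Use the repeated signs of Example~\ref{ex:sharp}, with an independent outer code in each hop. User 1 of each layer decodes and re-encodes. User 2 forwards its quantized observation. Thus user 1 hears the current hop with gain $2\eta$ and the preceding hop with gain $\eta$. Both carry the same message, so the cost per nat per hop is $(1+o(1))/(3\eta)$. The first hop needs a longer codeword, which is negligible as $L\to\infty$. The gain over $C_\infty$ tends to $3/2$. $\square$
\end{example}

\section{Discussions}
\label{sec:disc}

\subsection{Coherent Combining without a Common Message}

The factor $9/8$ in Theorem~\ref{thm:main}(a) comes from splitting partly correlated inputs into private and common parts. Such correlation has real value. It can beat $\cC_\NC$ even when $\rho=0$, the relays observe disjoint inputs, and both relays decode.

We use the correlated codewords of~\cite{TK,KLC}, in the form of \cite[Theorem~2]{BK} with a constant auxiliary variable. Suppose that two relays are fed by pipes of rate $C$ and share a discrete multiple-access channel. For any joint distribution of its inputs $V_1,V_2$, every rate below
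\[
\min\{2C-I(V_1;V_2),\;C+I(V_1;Y|V_2),\;C+I(V_2;Y|V_1),\;I(V_1,V_2;Y)\}
\]
is achievable. In a symmetric situation, take $2C=I(V_1,V_2;Y)+I(V_1;V_2)$. Then $2C\ge I(V_1;Y)+I(V_2;Y)$, so the minimum equals $I(V_1,V_2;Y)$. We apply this with rank-one matrices as input letters.

\begin{example}\label{ex:spike}
In hop 1, the input $X_1$ is a pair of bits, and relay $j$ sees the $j$-th bit through a link of gain $1/2$. In hop 2, $Y_1$ equals $X_1$ or $X_2$ with equal probability, and $Y_2$ is constant. A private route costs $2+4$ per nat and the common route costs $4+2$. Thus $\min d_{ij}=6$. We achieve a cost below $5.96$.

Let $x_1,x_2\in\{\pm1\}^N$ have i.i.d.\ coordinate pairs, with uniform marginals and correlation $1/4$. Let $(z_1,z_2)$ be an independent copy, and put $\beta=5/8$. In $N^2$ channel uses, relay $i$ uses the matrix of means $V_i=2\sqrt{\beta/N}\,x_iz_i^T$. This is $\epsilon$-local for large $N$, and the two relays together pay $4\beta N$. Also
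\[
I(V_1;V_2)\le2N\iota,\qquad\iota=\ln2-H_b(3/8)<0.0316,
\]
where $H_b$ is the binary entropy.

The output block $Y$ has mean matrix $S=(V_1+V_2)/2$, with $\frac12\Ex\|S\|^2=\frac{17}{16}\beta N$. A sign with mean $\mu$ has divergence at least $\mu^2/2$ from uniform. Bounding the divergence of $Y$ from uniform by $\ln(1+\chi^2)$ gives
\[
I(V_1,V_2;Y)\ge\tfrac{17}{16}\beta N-\ln\Ex\prod_t(1+S_tS_t')\ge\tfrac{17}{16}\beta N-\ln\Ex\,e^{\langle S,S'\rangle},
\]
where primes denote an independent copy.

We bound the last term by the sub-Gaussian second moment method for spiked matrices~\cite{PWBM}. We have $\langle S,S'\rangle=\beta\langle\xi,\zeta\rangle$, where $\xi=(\langle x_i,x_k'\rangle/\sqrt N)_{i,k}\in\mathbb R^4$ and $\zeta$ is an independent copy of $\xi$. Each of the $N$ summands of $\sqrt N\xi$ is symmetric and has norm 2. It lies on one of four orthogonal axes, each with probability at most $p=25/64$.

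For $p\ge1/3$, comparing Taylor coefficients gives $1+p(\cosh u-1)\le e^{pu^2/2}$. Hence $\Ex e^{\langle t,\xi\rangle}\le e^{\tau\|t\|^2/2}$ with $\tau=4p=25/16$. For a standard Gaussian $g\in\mathbb R^4$,
\[
\Ex e^{\beta\langle\xi,\zeta\rangle}\le\Ex e^{\beta^2\tau\|\xi\|^2/2}=\Ex e^{\beta\sqrt\tau\langle g,\xi\rangle}\le\Ex e^{\beta^2\tau^2\|g\|^2/2}=(1-\beta^2\tau^2)^{-2}.
\]
This is finite because $\beta\tau=125/128$. Hop 1 costs 2 per nat delivered to a relay. As $N\to\infty$, the total cost per nat is therefore at most
\[
2+\frac{4\iota+4\beta}{17\beta/16}+o(1)<5.96.\qquad\square
\]
\end{example}

\subsection{What Remains Open}

We have not determined $\cC$ or $\cC_\NC$ for each individual network. For $\rho<2-\sqrt2$, with coherent combining allowed, we know only that the worst sum capacity ratio lies in $[2\kappa,9\kappa/4]$. We conjecture that it equals $2\kappa$. The worst gain of network coding over the full nine-message region lies in $[3/2,2]$. Our proofs use two users per layer and no feedback. Theorem~\ref{thm:main} also uses the positivity of $Q$, and it does not cover encoders that adapt to their own realized background symbols.

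\section{Conclusion}
\label{sec:conc}

The harmonic mean formula of~\cite{HSZ} is the exact throughput of the deterministic model under all network codes. For arbitrary relays it is correct up to a factor that does not grow with the depth. That factor is governed by one parameter which the deterministic model omits, the maximal correlation between the outputs of a hop.

\appendices

\section{Proof of Lemma~\ref{lem:hidden}}
\label{app:hidden}

Let $P_v$ be the joint output distribution for one channel use under the perturbation pair $v$. Let $Q_1,Q_2$ be the marginals of $Q$. Define $\tilde P_v/Q$ as the orthogonal projection of $P_v/Q$, in $L^2(Q)$, onto functions of the form $\varphi_1(y_1)+\varphi_2(y_2)$. Then $\tilde P_v$ has the same marginals as $P_v$. Both equal $Q(1+O(\epsilon))$, so $\tilde P_v$ is a positive distribution for small $\epsilon$.

Write $Z=(Z_1,Z_2)$. Let $P_Z$, $\tilde P_Z$ and $\Pi$ be its distributions when the outputs follow $\prod_tP_{v_t}$, $\prod_t\tilde P_{v_t}$ and $\prod_t\tilde P_{\bar v_t}$, respectively. Apply the Donsker--Varadhan inequality to $\theta\ln(\tilde P_Z/\Pi)$, with $\theta=\sqrt\epsilon$. This gives
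\begin{equation}\label{eq:tri}
D(P_Z\|\Pi)\le(1+1/\theta)\,D(P_Z\|\tilde P_Z)+D_{1+\theta}(\tilde P_Z\|\Pi),
\end{equation}
where $D_{1+\theta}$ is the R\'enyi divergence. We bound the two terms in turn.

\emph{The R\'enyi term.} Fix one channel use, and put $\Delta=v-\bar v$, $u=(P_v-P_{\bar v})/Q$ and $u_j=\Ex_Q[u|Y_j]$. Since $P_v$ is affine in each of $v_1$ and $v_2$,
\[
\|u_j\|_Q^2=\Delta^TG_{0j}\Delta+O(\epsilon)\|\Delta\|^2.
\]
The projection of $u$ is $\varphi=\varphi_1+\varphi_2=(\tilde P_v-\tilde P_{\bar v})/Q$, where we take each $\varphi_j$ to have mean zero. We have
\[
\|\varphi\|_Q^2=\langle u_1,\varphi_1\rangle_Q+\langle u_2,\varphi_2\rangle_Q,\qquad
\|\varphi\|_Q^2\ge(1-\rho)(\|\varphi_1\|_Q^2+\|\varphi_2\|_Q^2).
\]
The Cauchy--Schwarz inequality gives $\|\varphi\|_Q^2\le\kappa(\|u_1\|_Q^2+\|u_2\|_Q^2)$. Taylor expansion gives $D_{1+\theta}(\tilde P_v\|\tilde P_{\bar v})\le\frac{1+\theta}2(1+O(\epsilon))\|\varphi\|_Q^2$. By additivity and data processing,
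\begin{equation}\label{eq:renyi}
D_{1+\theta}(\tilde P_Z\|\Pi)\le\frac\kappa2\sum_t\Delta_t^T(G_{01}+G_{02})\Delta_t+O(\sqrt\epsilon)\sum_t\|\Delta_t\|^2.
\end{equation}

\emph{The first term.} Fix $p>0$ with $Q\ge2p\,Q_1\otimes Q_2$. The signed measure $\nu_v=P_v-\tilde P_v$ has zero marginals and size $O(\epsilon)$. For small $\epsilon$ there is a distribution $N_v$ with
\[
\tilde P_v=(1-p)N_v+p\,Q_1\otimes Q_2,\qquad P_v=(1-p)N_v+p\,(Q_1\otimes Q_2+\nu_v/p).
\]
Let a genie variable $J$ reveal which component is used at each time. When the component is $N_v$, it also reveals both outputs. The variable $J$ has the same distribution in the two models. Given $J$, the blocks $Y_1^n,Y_2^n$ have the same marginals in both models, and they are independent under $\tilde P$. Therefore, with informations computed under $P$,
\[
D(P_Z\|\tilde P_Z)\le I(Z_1;Z_2|J)\le I(Z_1;Y_2^n|J).
\]

At each unrevealed time, the channel from $Y_1$ to $Y_2$ is at least $(1-\alpha)Q_2$ entrywise, where $\alpha=O(\epsilon)$. It is thus a degraded version of an erasure channel that keeps its input with probability $\alpha$. Let $A$ be the independent random set of kept times. The $Y_{1t}$ are independent given $J$, so
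\[
I(Z_1;Y_2^n|J)\le I(Z_1;Y_{1,A}|J,A)\le\alpha\sum_tI(Z_1;Y_{1t}|Y_1^{t-1},J)=\alpha\,I(Z_1;Y_1^n|J).
\]
The last information is at most $\Ex D(P_{Z_1|Y_1^n}\|\pi)$. Since $\alpha(1+1/\theta)=O(\sqrt\epsilon)$, substituting this and~\eqref{eq:renyi} into~\eqref{eq:tri} proves the lemma.

\section{Proof of Lemma~\ref{lem:rec}}
\label{app:rec}

Write the four terms of~\eqref{eq:rec} as $h_S+\sum_{j\in T}r_j(S)$ for $S=\{1,2\},\{2\},\{1\},\emptyset$. Each $r_j(S)$ is nonincreasing in $S$. Clearly $h'_j\le h'_{12}$. If $S_j$ attains $h'_j$, then using $S_1\cup S_2$ shows that $h_{12}'\le h_1'+h_2'$. So $h'$ is a profile.

\emph{Step 1: the point $\gamma$.} Define
\[
\gamma_1^*=\min_{i=1,2}(c_{i0}-c_{i2}),\qquad\gamma_2^*=\min_{i=1,2}(c_{i0}-c_{i1}).
\]
We claim that some $\gamma\in\Lambda_1\cap\Lambda_2$ satisfies
\begin{equation}\label{eq:gamma}
\gamma\ge\gamma^*,\qquad\gamma_1+\gamma_2\ge c_{00}.
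\end{equation}
Let $\lambda^{(i)}$ attain~\eqref{eq:dual}. Since $\lambda_j^{(i)}\le c_{ij}$, we have $\lambda^{(i)}\ge\gamma^*\ge0$ for $i=1,2$. Hence $\gamma^*\in\Lambda_1\cap\Lambda_2$. If $\gamma_1^*+\gamma_2^*\ge c_{00}$, take $\gamma=\gamma^*$.

Otherwise consider the segment $\{\gamma\ge\gamma^*:\gamma_1+\gamma_2=c_{00}\}$. It meets $\Lambda_i$ for $i=1,2$, because $\Lambda_i$ is convex and $c_{i0}\ge c_{00}$. The point $\lambda^{(0)}$ is on the same line and lies in $\Lambda_0\subseteq\Lambda_1\cap\Lambda_2$. Let $\gamma$ be the point of the segment nearest to $\lambda^{(0)}$. It lies between $\lambda^{(0)}$ and every other point of the segment, so it belongs to both sets.

\emph{Step 2: changing the profile.} Put $\delta_T=h'_T-m-r_{1T}-r_{2T}$. By~\eqref{eq:rec},
\begin{equation}\label{eq:delta}
\delta_T\le a-r_{1T},\qquad\delta_T\le b-r_{2T},\qquad m+\delta_T\le r_{0T}.
\end{equation}
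Let $x=\min\{h_{12}-h'_{12},\,\max\{0,\delta_1,\delta_2,\delta_{12}\}\}$, so that $0\le x\le\min\{a,b\}$. Replace $(a,b,m)$ by $(a-x,b-x,m+x)$. This keeps $h_1$ and $h_2$, lowers $h_{12}$ and every $\delta_T$ by $x$, and does not raise $\Phi_f(h)$. Each $h'_T$ is still at most the right side of~\eqref{eq:rec}, so~\eqref{eq:delta} still holds.

If now all $\delta_T\le0$, then $h'\le\psi$ and Lemma~\ref{lem:flow} gives~\eqref{eq:recbound}. Otherwise $h_{12}'=a+b+m$. Then~\eqref{eq:rec} implies $r_{11}+r_{12}\ge a$ and $r_{21}+r_{22}\ge b$, and~\eqref{eq:delta} gives $\delta_{12}\le0$. By symmetry we may assume $\delta_1>0$.

\emph{Step 3: handing out the material.} We use~\eqref{eq:account}. Give receiver $j$ the amounts $a_j=\min\{a,r_{1j}\}$ and $b_j=\min\{b,r_{2j}\}$, arranged so that all of classes 1 and 2 is covered. This costs at most $\sum_j(c_{1j}a_j+c_{2j}b_j)$, which we charge to the first sum in~\eqref{eq:recbound}.

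A receiver $j$ with $\delta_j>0$ also gets all of class 0. By~\eqref{eq:delta}, it has $a_j=r_{1j}$ and $b_j=r_{2j}$, and it lacks at least $\delta_j$ of each of classes 1 and 2. That material is already going to the other receiver. Sending an amount $\delta_j$ of the cheaper class to both receivers adds $\gamma_j^*\delta_j$ to the cost. Receiver $j$ now holds $h_j'$, and all the material has been delivered to someone. There are two cases.

If $\delta_2>0$, the cost not yet charged is $c_{00}m+\gamma_1^*\delta_1+\gamma_2^*\delta_2$. By~\eqref{eq:gamma} and~\eqref{eq:delta}, it is at most $\sum_j\gamma_j(m+\delta_j)\le\sum_j\gamma_jr_{0j}$.

If $\delta_2\le0$, then $h_2'\le\psi_2$. Receiver 2 needs the further amount $m_2=(h_2'-a_2-b_2)^+$, and
\[
m_2\le m,\qquad m_2\le r_{02}+(r_{12}-a_2)+(r_{22}-b_2).
\]
Give it this much of class 0, at an added cost of $c_{00}-c_{01}\le c_{02}$ per unit. Put $m'=\min\{m_2,r_{02}\}$. Since $c_{02}\le c_{12},c_{22}$, the part $m_2-m'$ is paid for by the unused portions of $c_{12}r_{12}$ and $c_{22}r_{22}$. The cost not yet charged is
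\[
c_{00}m'+c_{01}(m-m')+\gamma_1^*\delta_1.
\]
If $\gamma_1\le c_{01}$, this is at most $c_{01}(m+\delta_1)+c_{02}m'$. Otherwise it is at most $\gamma_1(m+\delta_1)+\gamma_2m'$, by~\eqref{eq:gamma}. Since $m+\delta_1\le r_{01}$ and $m'\le r_{02}$, both cases give~\eqref{eq:recbound}.

\end{document}
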